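\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q^+}
\newcommand{\G}{\mathcal G_n}
\newcommand{\sbs}{\smallsetminus}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Coloring any $Cn$ integers with $n$ colors]{Coloring any $Cn$ integers with $n$ colors,\\ and stability in Graham's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which sets of positive integers can be colored with $n$ colors so that no color is repeated among $a,2a,\dots,na$, for any $a$? That every set of $n+1$ integers can is Graham's greatest common divisor conjecture, proved by Balasubramanian and Soundararajan. Pach and P\'alv\"olgyi asked whether all of $\mathbb Z^+$ can, and Wang and Wang recently showed that it cannot when $n=205$ or $211$. We prove that the answer is nevertheless positive locally: for every $C$ and all sufficiently large $n$, every set of at most $Cn$ integers has such a coloring.

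The same method shows that Graham's problem is stable. If a set has about $n$ elements, and almost all of its pairs satisfy $\max(a,b)/\gcd(a,b)\le n$, then it is close to a dilate of $\{1,\dots,n\}$ or of $\{1,1/2,\dots,1/n\}$. We determine the sharp form of this stability, which is doubly exponential. We also show that any $N$ integers contain at least $(e^{-\gamma}-o(1))N/\log\log N$ pairs with $\max(a,b)/\gcd(a,b)\ge N$, and that this is best possible. One ingredient is an inverse theorem for the inequality of Green and Walker on large greatest common divisors.
\end{abstract}

\keywords{Satisfactory coloring, Graham's conjecture, greatest common divisor, stability, supersaturation}
\subjclass[2020]{Primary 11B75; Secondary 05C15, 05D05, 11A05.}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{A problem from the Monthly}

In 1970, Graham \cite{Graham} proposed a problem that amounts to the following:
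\begin{quote}
Among any $N\ge2$ distinct positive integers there are two, $a$ and $b$, such that $a/\gcd(a,b)\ge N$.
\end{quote}

Only ratios matter here, so we may as well work in the set $\Q$ of positive rationals. Write $x\in\Q$ in lowest terms as $x=x_+/x_-$, and put
$$ H(x)=\max(x_+,x_-),\qquad \|x\|=x_+x_-. $$
For integers, $H(a/b)=\max(a,b)/\gcd(a,b)$ and $\|a/b\|=ab/\gcd(a,b)^2$. Let $\G$ be the graph on $\Q$ in which distinct $a,b$ are adjacent when $H(a/b)\le n$. An unordered pair with $H(a/b)>n$ is \emph{bad}. For $N=n+1$, Graham's statement is that no clique of $\G$ has more than $n$ elements.

Dilations and the inversion $x\mapsto1/x$ are automorphisms of $\G$. They turn the clique $[n]=\{1,\dots,n\}$ into the sets
$$ \{r,2r,\dots,nr\}\quad\text{and}\quad\{r,r/2,\dots,r/n\},\qquad r\in\Q, $$
which we call \emph{standard}. Other large cliques are easy to find. For $n=12$, delete $1,5,7,11$ from $[12]$. This makes room for $18$ and $24$, and gives the clique $\{2,3,4,6,8,9,10,12,18,24\}$, which lies in no standard set. It belongs to the first of two families that will guide us.

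\begin{example}\label{ex}
(1) Let $P$ be the product of the first few primes. The members of $[n]$ having a factor in common with $P$, together with the multiples of $P$ in $(n,2n]$, form a clique. It has about $(1-\phi(P)/P+1/P)n$ elements.

(2) For $X,Y>0$ define the \emph{box}
$$ R(X,Y)=\{x\in\Q: x_+\le X,\ x_-\le Y\}, $$
and call $XY$ its \emph{area}. A box of area $n$ is a clique. It has about $6n/\pi^2$ elements when $X$ and $Y$ are both large.
\end{example}

Upper bounds come from congruences. If $p>n$ is prime, then
\begin{equation}\label{eq:modp}
x\longmapsto xp^{-v_p(x)}\bmod p
\end{equation}
is a homomorphism from $\Q$ to $(\mathbb Z/p\mathbb Z)^*$ that is injective on $[n]$. It is therefore a proper coloring of $\G$ with $p-1$ colors, and Graham's statement follows when $N$ is prime. Szegedy \cite{Szegedy} and Zaharescu \cite{Zaharescu} proved it for all large $N$. Balasubramanian and Soundararajan \cite{BS} proved it for all $N$, and showed that for $n\ge5$ the only cliques with $n$ elements are the standard sets. These proofs work modulo primes near $2N$ and need analytic information on how such primes are distributed.

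\subsection{The coloring question}

Following Caicedo, Chartier and Pach \cite{CCP}, call a coloring of a set $V\subseteq\Q$ \emph{$n$-satisfactory} if it uses at most $n$ colors and adjacent elements receive different colors. For $V\subseteq\mathbb Z^+$, this says that no color is repeated on any set $V\cap\{a,2a,\dots,na\}$. The question below is due to Pach and was popularized by P\'alv\"olgyi; a positive answer was conjectured in \cite{Bosek}.

\begin{question}\label{q:main}
Does $\mathbb Z^+$ have an $n$-satisfactory coloring for every $n$?
\end{question}

By compactness, it is the same to ask this of every finite set. Graham's conjecture is exactly the case of sets with $n+1$ elements.

The answer is positive if $n<195$, if $n+1$ or $2n+1$ is prime, or if $n=p^2-p$ with $p$ prime; see \cite{FP,CCP}. Wang and Wang \cite{WW} showed, using computer searches, that it is negative for $n=205$ and $n=211$. We do not decide whether it is negative for infinitely many $n$. Our concern is how much of a positive answer survives for \emph{all} large $n$, where little beyond Graham's conjecture seems to have been known.

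\subsection{Nearly extremal sets}

An extremal theorem raises two further questions, usually called stability and supersaturation. What do the sets look like that have almost $n$ elements and almost no bad pairs? How many bad pairs must a set of $n+t$ numbers have? A single satisfactory coloring yields only $t$ of them when $t\le n$, and example \ref{ex}(1) shows that a clique of size $(1-o(1))n$ need not lie in a standard set.

Such questions also arose in the proof of the Duffin--Schaeffer conjecture. The Model Problem of Koukoulopoulos and Maynard \cite{KM} concerns a set of $\asymp x^c$ integers in $[x,2x]$, one percent of whose pairs have greatest common divisor above $x^{1-c}$. It asks whether some integer $d\gg x^{1-c}$ must divide a positive proportion of the set. An example of Chow \cite[\S\,15]{KM} shows that there need not be one. Green and Walker \cite{GW} then found the correct order of magnitude for the size of sets with many large greatest common divisors. We will need to know what the sets attaining that order look like.

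\subsection{Organization of this paper}

Our main result is a local positive answer to question \ref{q:main}.

\begin{theorem}\label{thm:color}
For every $C$ there is an $n_0$ such that, for all $n\ge n_0$, every set of at most $Cn$ positive rationals has an $n$-satisfactory coloring.
\end{theorem}

\begin{proof}
See section \ref{sec:color}.
\end{proof}

Thus the number of vertices in a smallest obstruction, where there is one, grows faster than any multiple of $n$. The main step of the proof also gives stability.

\begin{theorem}\label{thm:stable}
For every $\eps>0$ there is a $\delta>0$ with the following property. If $n\ge1/\delta$ and a finite set $A\subseteq\Q$ has at least $(1-\delta)n$ elements and at most $\delta n^2$ bad pairs, then $|A\sbs S|\le\eps n$ for some standard set $S$.
\end{theorem}

\begin{proof}
See \S\,\ref{sub:stable}.
\end{proof}

This qualitative statement leads to sharp ones. For $t\ge1$, let $b(n,t)$ be the least number of bad pairs in a set of $n+t$ numbers. Let $\omega(n,t)$ be the largest size of a clique of $\G$ that has at least $t$ elements outside each standard set. As usual, $\gamma$ is Euler's constant.

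\begin{theorem}\label{thm:sharp}
As $n/t\to\infty$, uniformly in $t\ge1$,
$$ n-\omega(n,t)\sim\frac{e^{-\gamma}n}{\log\log(n/t)}\qquad\text{and}\qquad b(n,t)\sim\frac{e^{-\gamma}\,tn}{\log\log(n/t)}. $$
\end{theorem}

\begin{proof}
See section \ref{sec:sharp}.
\end{proof}

In other words, as $\delta\to0$ and $n\to\infty$, a clique with $(1-\delta)n$ elements has at most $n\exp(-\exp((e^{-\gamma}-o(1))/\delta))$ of them outside some standard set. The case $t=1$ reads as follows.

\begin{corollary}\label{cor}
Let $\eps>0$, and let $A$ be a set of $N$ positive integers, with $N$ sufficiently large.
\begin{enumerate}
\item At least $(e^{-\gamma}-\eps)N/\log\log N$ pairs from $A$ satisfy $\max(a,b)/\gcd(a,b)\ge N$.
\item If $a/\gcd(a,b)\le n$ for all $a,b\in A$, where $n\le N+(e^{-\gamma}-\eps)N/\log\log N$, then $A$ is contained in $\{r,2r,\dots,nr\}$ or in $\{r,r/2,\dots,r/n\}$ for some $r$.
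\end{enumerate}
In neither statement can $e^{-\gamma}$ be replaced with a larger constant.
\end{corollary}

We recall, but have not been able to recheck, a remark in \cite{BS} that the method there gives the conclusion of (2) in a narrower range, with $n-N$ of order $N/(\log N\log\log N)$.

None of our proofs assumes Graham's conjecture. Theorem \ref{thm:color} uses the prime number theorem and a standard sieve bound. Theorems \ref{thm:stable} and \ref{thm:sharp} use nothing about primes beyond the estimates of Chebyshev and Mertens. In particular, Graham's conjecture for large $N$ does not require primes in short intervals.

The starting point is the following inverse theorem. Call a finite subset of $\Q$ \emph{narrow} if it lies in an interval $[x,2x]$, and write
$$ e_M(A,B)=|\{(a,b)\in A\times B:\|a/b\|\le M\}|. $$

\begin{theorem}\label{thm:inverse}
For every $\delta\in(0,1]$ there is a $K$ with the following property. Suppose that $A,B$ are narrow, $M\ge1$, $|A||B|\ge\delta M$, and $e_M(A,B)\ge\delta|A||B|$. Then there is an $r\in\Q$ such that at least $|A||B|/K$ of the pairs counted by $e_M(A,B)$ satisfy $\|a/r\|\le K|A|$ and $\|b/r\|\le K|B|$.
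\end{theorem}

\begin{proof}
See \S\,\ref{sub:inverse}.
\end{proof}

Taking $M=4x^{2c}$, we see that the Model Problem has a positive answer once multiples of $d$ are replaced with numbers $ru/v$ satisfying $uv\ll x^c$.

Section \ref{sec:boxes} collects elementary facts about boxes. Section \ref{sec:gcd} shows that dense subgraphs of $\G$ meet boxes in many points. Section \ref{sec:residues} contains the central observation: a set lying close to a box can represent almost all residues modulo a number near $n$ only if it has an element almost all of whose neighbors lie in one standard set. Sections \ref{sec:color} and \ref{sec:sharp} complete the proofs, and section \ref{sec:open} lists some open problems.

\section{Boxes}\label{sec:boxes}

The letters $p$ and $\ell$ denote primes. An integer is \emph{$y$-rough} if it has no prime factor less than or equal to $y$. We use freely the bound $\tau(u)\ll_\eps u^\eps$ for the number of divisors. If $x,b\in\Q$ and $g=\gcd(x_+,b_+)\gcd(x_-,b_-)$, then
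\begin{equation}\label{eq:quot}
(x/b)_+=x_+b_-/g,\qquad (x/b)_-=x_-b_+/g.
\end{equation}

\subsection{Two counting lemmas}

The first is from \cite[\S\,4]{GW}.

\begin{lemma}\label{lem:narrow}
If $A$ is narrow and $Z>0$, then the elements $a\in A$ with $\|a\|\le Z$ lie in a box of area $\sqrt2Z$. In particular, there are at most $2Z$ of them.
\end{lemma}

\begin{proof}
If $a\in[x,2x]$ and $\|a\|\le Z$, then $a_+^2=a\|a\|\le2xZ$ and $a_-^2=\|a\|/a\le Z/x$.
\end{proof}

\begin{lemma}\label{lem:overlap}
Suppose that $XY,X'Y'\le Kn$, and that $R(X,Y)$ and $rR(X',Y')$ have at least $n/K$ common elements. Then $rR(X',Y')\subseteq R(TX,TY)$ for some $T\ge1$ depending only on $K$.
\end{lemma}

\begin{proof}
For a common element $x$, put $d=\gcd(x_+,r_+)$ and $e=\gcd(x_-,r_-)$. By \eqref{eq:quot},
$$ \frac{x_+}d\le\min\Bigl(\frac Xd,\frac{X'e}{r_-}\Bigr),\qquad \frac{x_-}e\le\min\Bigl(\frac Ye,\frac{Y'd}{r_+}\Bigr). $$
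There are $\tau(\|r\|)$ choices of $(d,e)$. Bounding each minimum by one of its terms or by their geometric mean, we get
$$ n/K\le\tau(\|r\|)\min\bigl(Kn/\sqrt{\|r\|},\ XY',\ X'Y\bigr). $$
Hence $\|r\|\ll_K1$, and then $XY',X'Y\gg_Kn$. As $X'Y'\le Kn$, it follows that $X'\ll_KX$ and $Y'\ll_KY$. Finally, $rR(X',Y')\subseteq R(r_+X',r_-Y')$.
\end{proof}

\subsection{The halo of a box}

A number far outside a box can have many neighbors in it, but only if its numerator or denominator has many small divisors. We measure this with the weight
$$ w(u)=\sum_{d\mid u}d^{-1/2}. $$
Note that $w(u)\le\tau(u)$, that $w(uv)\le w(u)w(v)$, and that $w(d)\le w(u)$ if $d\mid u$.

\begin{lemma}\label{lem:w}
Let $s\ge1$.
\begin{enumerate}
\item For $Z>0$ we have $\sum_{u\le Z}w(u)^s\ll_sZ$.
\item If $D,E$ are coprime positive integers and $N\ge1$, then
$$ \sum_{1\le t\le N,\ tD<E}w(E-tD)^s\ll_sN+E^{2/3}. $$
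\end{enumerate}
\end{lemma}

\begin{proof}
Write $w(u)^s=\sum_{d\mid u}h(d)$. The function $h$ is multiplicative, and
$$ 0\le h(p^j)=w(p^j)^s-w(p^{j-1})^s\le s4^sp^{-j/2} $$
because $w(p^j)<4$. Therefore $\sum_dh(d)d^{-2/3}$ converges. The sum in (1) is at most $Z\sum_d h(d)/d$. Any divisor of $E-tD$ is coprime to $D$, so the sum in (2) is at most $\sum_{d\le E}h(d)(N/d+1)$.
\end{proof}

\begin{definition}
The \emph{$K$-halo} $\widetilde R_K(X,Y)$ of $R(X,Y)$ is the set of $x\in\Q$ with
$$ \max(x_+/X,\ x_-/Y)\le Kw(x_+)^2w(x_-)^2. $$
\end{definition}

\begin{lemma}\label{lem:halo}
Let $X,Y,K,T\ge1$ and $0<c\le1$.
\begin{enumerate}
\item If $XY\ge n$, and $H(x/b)\le n$ for at least $cXY$ elements $b$ of $R(X,Y)$, then $x\in\widetilde R_{16/c^3}(X,Y)$.
\item $|\widetilde R_K(X,Y)\sbs R(TX,TY)|\ll_KXY/T^3$.
\item Every $x\in\widetilde R_K(X,Y)$ satisfies $\|x\|\ll_K(XY)^{11/10}$.
\end{enumerate}
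\end{lemma}

\begin{proof}
Write $\rho=\rho(x)=\max(x_+/X,x_-/Y)$.

(1) At most $cXY/2$ elements of the box have $b_+<cX/4$ or $b_-<cY/4$. For any other $b$ in the box with $H(x/b)\le n\le XY$, the number $g$ in \eqref{eq:quot} is at least $c\rho/4$. Since $\sum_{u\le X}\sqrt{\gcd(x_+,u)}\le Xw(x_+)$, and similarly for denominators, summing $\sqrt g$ over the box gives
$$ \frac{cXY}2\sqrt{c\rho/4}\le XYw(x_+)w(x_-). $$

(2) An element of the halo with $U<\rho\le2U$ lies in $R(2UX,2UY)$ and has $w(x_+)^{10}w(x_-)^{10}\ge(U/K)^5$. By lemma \ref{lem:w}(1), there are $O_K(XY/U^3)$ such elements. Now sum over $U=T,2T,4T,\dots$.

(3) We have $\|x\|\le\rho^2XY\le K^2\tau(\|x\|)^4XY\ll_K\|x\|^{1/11}XY$.
\end{proof}

\subsection{Rough numbers}

A rough number in the upper half of $[n]$ tends to have few neighbors outside $[n]$, in any set of linear size.

\begin{lemma}\label{lem:rough}
Let $y\ge1$.
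\begin{enumerate}
\item If $x\in\Q\sbs[n]$ is adjacent to an integer $b\in(n/2,n]$, then $\gcd(x_+,b)>1$.
\item Let $V\subseteq\Q$ with $|V|\le Cn$. Let $B$ be an arithmetic progression of $N$ integers whose common difference has no prime factor above $y$. The number of edges of $\G$ between $V\sbs[n]$ and the $y$-rough members of $B\cap(n/2,n]$ is $O_C(Nny^{-1/4}+n^{3/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:quot}, the number $d=\gcd(x_+,b)$ satisfies $d\ge x_+/n$ and $d>x_-/2$. So $d=1$ would imply $x\in[n]$.

(2) If $b$ is moreover $y$-rough, then $d$ is coprime to the difference of $B$, and
$$ d\ge m(x):=\max(y,\ x_+/n,\ x_-/2). $$
Also $x_+\le n^2$. Hence $x$ lies on at most $Nf(x)+O(n^{1/2})$ of the edges in question, where
$$ f(x)=\sum_{d\mid x_+,\ d\ge m(x)}\frac1d\le\frac{w(x_+)}{\sqrt{m(x)}}. $$
The $x$ with $U\le m(x)<2U$ lie in $R(2Un,4U)$. By lemma \ref{lem:w}(1), they contribute $O(n/U^2)$ to $\sum_{x\in\Q}f(x)^8$. Summing over $U=y,2y,\dots$ bounds that series by $O(n/y^2)$. H\"older's inequality now gives $\sum_{x\in V}f(x)\ll_Cny^{-1/4}$.
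\end{proof}

\section{Pairs with a large greatest common divisor}\label{sec:gcd}

\subsection{The Green--Walker inequality}

\begin{theorem}[Green and Walker {\cite[theorem 1.1]{GW}}]\label{thm:gw}
Let $1\le D\le\min(X,Y)$ and $0<\delta\le1$. Let $A\subseteq[X,2X]$ and $B\subseteq[Y,2Y]$ be sets of integers with $\gcd(a,b)\ge D$ for at least $\delta|A||B|$ pairs $(a,b)\in A\times B$. Then $|A||B|\ll_\eps\delta^{-2-\eps}XY/D^2$ for every $\eps>0$.
\end{theorem}

\begin{corollary}\label{cor:gw}
For narrow $A,B$ and $M>0$, we have $e_M(A,B)\ll M^{1/3}(|A||B|)^{2/3}$.
\end{corollary}

\begin{proof}
Assume that $e_M(A,B)>0$. After a common dilation, $A\subseteq[X,2X]$ and $B\subseteq[Y,2Y]$ are sets of integers and $D=\frac12\sqrt{XY/M}$ is at least $1$. Every pair counted has $\gcd(a,b)\ge2D$, which also shows that $D\le\min(X,Y)$. Apply theorem \ref{thm:gw} with $\eps=1$ and $\delta=e_M(A,B)/(|A||B|)$.
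\end{proof}

\subsection{Proof of the inverse theorem}\label{sub:inverse}

The concentration of valuations and the final count below follow \cite{GW}, which builds on \cite{KM}. There they are applied to a minimal counterexample. Here corollary \ref{cor:gw} takes the place of minimality, and this lets us treat any nearly extremal pair of sets. Passing first to a pair of maximal normalized density is a standard device, used for instance in \cite{KMY}.

\begin{proof}[Proof of theorem \ref{thm:inverse}]
Implied constants depend only on $\delta$. Choose nonempty $A'\subseteq A$ and $B'\subseteq B$ maximizing
$$ Q=e_M(A',B')/(|A'||B'|)^{2/3}. $$
Then $(|A'||B'|)^{1/3}\ge Q\ge\delta(|A||B|)^{1/3}\gg M^{1/3}$, and so $e_M(A',B')\ge\delta^3|A||B|$. Let $\mu$ be the uniform probability measure on the pairs counted by $e_M(A',B')$. If $U\subseteq A'$ and $V\subseteq B'$ have relative sizes $\alpha$ and $\beta$, maximality gives
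\begin{equation}\label{eq:max}
\mu(U\times V)\le(\alpha\beta)^{2/3}.
\end{equation}

For a finite set $P$ of primes, the \emph{$P$-part} of $x$ is $\prod_{p\in P}p^{v_p(x)}$. Let $A_s$ and $B_t$ be the sets of elements of $A'$ and $B'$ with $P$-parts $s$ and $t$, and let $\alpha_s,\beta_t$ be their relative sizes. For $(a,b)\in A_s\times B_t$ we have $\|a/b\|=\|s/t\|\,\|(a/s)/(b/t)\|$. Corollary \ref{cor:gw}, applied to the narrow sets $A_s/s$ and $B_t/t$, therefore gives
\begin{equation}\label{eq:decay}
\mu(A_s\times B_t)\ll\|s/t\|^{-1/3}(\alpha_s\beta_t)^{2/3}.
\end{equation}

First take $P=\{p\}$. Choose $s_p$ maximizing $\alpha_s\beta_s$, and write $\alpha_{s_p}\beta_{s_p}=1-\xi$. Both $1-\alpha_{s_p}$ and $1-\beta_{s_p}$ are at most $\xi$. By \eqref{eq:max} and the Cauchy--Schwarz inequality,
$$ \sum_s\mu(A_s\times B_s)\le(1-\xi)^{1/6}\sum_s(\alpha_s\beta_s)^{1/2}\le1-\xi/6. $$
By \eqref{eq:decay} and H\"older's inequality, the pairs with $s\ne t$ and $s\ne s_p$ have total measure
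$$ \ll\sum_{j\ne0}p^{-|j|/3}\sum_{s\ne s_p}(\alpha_s\beta_{sp^j})^{2/3}\ll p^{-1/3}\xi^{2/3}. $$
The same holds for those with $s\ne t$ and $t\ne s_p$. Thus $\xi\ll p^{-1/3}\xi^{2/3}$, that is, $\xi\ll1/p$. By \eqref{eq:max}, the pairs in which neither member has $p$-part $s_p$ have measure $O(p^{-4/3})$. Note that $s_p=1$ for all but finitely many $p$.

So there are a $p_0\ll1$ and a set $E$ of pairs with $\mu(E)\ge1/2$ such that, for all $(a,b)\in E$ and $p>p_0$, at least one of $a,b$ has $p$-part $s_p$. Now let $P$ be the set of primes up to $p_0$, and put $\mu_{s,t}=\mu(E\cap(A_s\times B_t))$. By \eqref{eq:decay} and Cauchy--Schwarz,
$$ \sum_{s,t}\mu_{s,t}^{3/4}\ll\sum_{s,t}\|s/t\|^{-1/4}(\alpha_s\beta_t)^{1/2}\le\prod_{p\le p_0}\sum_{j\in\mathbb Z}p^{-|j|/4}\ll1. $$
Since $\sum\mu_{s,t}\ge1/2$, some $\mu_{s,t}$ is $\gg1$. For this $s$, let $r=s\prod_{p>p_0}s_p$. We have found at least $c|A||B|$ pairs counted by $e_M(A,B)$, with $c\gg1$, for which $\|a/r\|$ and $\|b/r\|$ are coprime. They satisfy
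$$ \|a/r\|\,\|b/r\|=\|a/b\|\le M. $$
By lemma \ref{lem:narrow}, at most $c|A||B|/2$ pairs have $\|a/r\|\le c|A|/8$ or $\|b/r\|\le c|B|/8$. The remaining ones have $\|a/r\|\ll M/|B|\ll|A|$, and likewise $\|b/r\|\ll|B|$.
\end{proof}

\subsection{Dense subgraphs}

\begin{proposition}\label{prop:box}
For every $\delta\in(0,1]$ there is a $K$ with the following property. If $A,B\subseteq\Q$ have at most $n/\delta$ elements each, and $H(a/b)\le n$ for at least $\delta n^2$ pairs $(a,b)\in A\times B$, then there are $r\in\Q$ and $X,Y\ge1$ with
$$ n\le XY\le Kn\qquad\text{and}\qquad|A\cap rR(X,Y)|\ge n/K. $$
\end{proposition}

\begin{proof}
Let $A_i=A\cap[2^i,2^{i+1})$, define $B_j$ similarly, and let $e_{ij}$ count the pairs in $A_i\times B_j$ with $H(a/b)\le n$. These pairs have $\|a/b\|\le2^{1-|i-j|}n^2$. By corollary \ref{cor:gw},
$$ \sum_{i,j}e_{ij}^{3/4}\ll n^{1/2}\sum_{i,j}2^{-|i-j|/4}(|A_i||B_j|)^{1/2}\ll_\delta n^{3/2}. $$
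As $\sum e_{ij}\ge\delta n^2$, some $e_{ij}$ is $\gg_\delta n^2$, and then $|A_i|,|B_j|\asymp_\delta n$. Theorem \ref{thm:inverse}, with $M=n^2$, gives an $r$ and $\gg_\delta n$ elements $a\in A_i$ with $\|a/r\|\le Z$, where we may take $n\le Z\ll_\delta n$. Apply lemma \ref{lem:narrow} to $A_i/r$. The resulting box is nonempty, so $X,Y\ge1$.
\end{proof}

\section{Residue classes}\label{sec:residues}

Say that $a\in\Q$ \emph{represents} the class $a_+a_-^{-1}$ modulo $q$ if $\gcd(\|a\|,q)=1$. A set represents the classes that its elements do.

To see the idea of this section, consider $[n]$ modulo $q=n+1$. If $u$ is small compared with $n$ and divisible by all small primes, then the class $-u$ is represented by $q-u$, a rough number close to $n$. We show that a subset of a halo has essentially no other way to represent these classes.

\subsection{Sets that represent almost every class}

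\begin{proposition}\label{prop:key}
Given $K\ge1$ and $\beta>0$, there are $c>0$ and a positive integer $W$ such that the following holds for all large $n$. Suppose that
\begin{enumerate}
\item $A\subseteq\widetilde R_K(X,Y)$, where $X,Y\ge1$ and $n\le XY\le Kn$;
\item $n<q\le(1+c)n$, $\gcd(q,W)=1$, and $\sum_{p\mid q}1/p\le c$;
\item $A$ represents all but at most $cn$ of the residue classes modulo $q$.
\end{enumerate}
Then, for any $V\subseteq\Q$ with $|V|\le Kn$, there are a standard set $S$ and an $x\in A\cap S$ with at most $\beta n$ neighbors in $V\sbs S$.
\end{proposition}

\begin{proof}
Implied constants depend only on $K$. Applying the inversion if necessary, assume that $Y\le X$.

\smallskip
\emph{Step 1: $Y$ is bounded.} By lemma \ref{lem:halo}(2), we can fix $T=T(K)\ge1$ such that, with $\theta=1/(2KT)$, at most $\theta^2n/32$ elements of $A$ lie outside $R(TX,TY)$. We require $c\le\theta^2/32$.

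Suppose that $\theta Y\ge1$. Put $U_1=\lfloor\theta X\rfloor$ and $U_2=\lfloor\theta Y\rfloor$. The number of $(u,v)\in[U_1]\times[U_2]$ with $\gcd(u,v)=\gcd(v,q)=1$ is at least
$$ U_1U_2\Bigl(1-\sum_pp^{-2}-c\Bigr)\ge\frac{U_1U_2}2\ge\frac{\theta^2n}8. $$
The corresponding classes $-u/v$ are distinct, since $U_1U_2<q$. None is represented by an $a\in R(TX,TY)$, since
$$ 0<a_+v+a_-u\le2T\theta XY\le n<q. $$
So there are at most $cn+\theta^2n/32\le\theta^2n/16$ of them, a contradiction. Hence $Y<1/\theta$. As $X\le Kn$, it follows that $A\subseteq\widetilde R_{K'}(n,1)$ for some $K'=K'(K)$.

\smallskip
\emph{Step 2: highly divisible classes.} We will choose an integer $L\ge2$ depending only on $K$, and then an integer $y\ge L$ depending on $K$ and $\beta$. Put
$$ W=(y!)^2,\qquad N=\lfloor n/W^2\rfloor. $$
We also require $c\le1/(9L^2W^2)$, so that $cn\le N/(8L^2)$. Fix $T'$, independent of $n$, such that at most $N/4$ elements of $A$ lie outside $R(T'n,T')$.

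The classes $-tW$, $t\in[N]$, are distinct. So for at least $N/2$ values of $t$ we can choose an $a\in A\cap R(T'n,T')$ representing $-tW$. With $v=a_-$, this means that
\begin{equation}\label{eq:rep}
a_+=kq-tWv
\end{equation}
for an integer $k$ with $1\le k\le a_+/n+v\le2T'$. Call $(k,v)$ the \emph{type} of $t$, and put $m=\max(k,v)$.

Since $q$ is coprime to $Wv$, the number $e=\gcd(kq,Wv)$ divides $k$. As $a$ lies in $\widetilde R_{K'}(n,1)$,
$$ m\ll w(a_+)^2w(v)^2\le w(a_+/e)^2w(k)^2w(v)^2\ll m^{1/2}w(a_+/e)^2. $$
Thus $w(a_+/e)^{12}\gg m^3$. By \eqref{eq:rep} and lemma \ref{lem:w}(2), with $E=kq/e$ and $D=Wv/e$, the number of $t$ of type $(k,v)$ is
$$ \ll m^{-3}\bigl(N+(kq)^{2/3}\bigr)\le2m^{-3}N $$
once $n$ is large. There are at most $2m$ types with a given $m$, so the types with $m>L$ account for $O(N/L)$ values of $t$. The implied constant does not depend on $y$, and we fix $L$ so that this is at most $N/4$. Some type $(k,v)$ with $k,v\le L$ then occurs for at least $N/(4L^2)$ values of $t$.

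\smallskip
\emph{Step 3: the standard set.} For this type put $r=k/v$, $D'=W/r$, and $b_t=q-tD'$. Equation \eqref{eq:rep} says that $a=rb_t$. As $k,v\le y$, the number $D'$ is an integer multiple of $y!$ with no prime factor above $y$. So every $b_t$ is $y$-rough. Also, $b_t>n/2$ because $ND'\le Ln/W\le n/2$, and $b_t>n$ for at most $cn$ values of $t$.

Let $S=r[n]$. We have found at least $N/(8L^2)$ elements $rb_t$ of $A\cap S$. By lemma \ref{lem:rough}(2), applied to $V/r$ and the progression $(b_t)_{t\in[N]}$, one of them has
$$ \ll L^2\bigl(ny^{-1/4}+n^{3/2}/N\bigr) $$
neighbors in $V\sbs S$. This is at most $\beta n$ if $y$, and then $n$, is large enough.
\end{proof}

\subsection{Proof of the stability theorem}\label{sub:stable}

\begin{proof}[Proof of theorem \ref{thm:stable}]
We may assume that $\eps<1$ and $|A|\le2n$. Indeed, this case shows that no set of size $2n$ satisfies the hypothesis, and then neither does a larger one. So consider a sequence of sets $A$, with $n\to\infty$, having $o(n^2)$ bad pairs and $(1-o(1))n\le|A|\le2n$. After deleting $o(n)$ elements, every element lies in only $o(n)$ bad pairs, uniformly.

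Apply proposition \ref{prop:box} with $B=A$ and $\delta=1/2$, and dilate so that $r=1$. Every $a\in A$ satisfies $H(a/b)\le n$ for all but $o(n)$ elements $b$ of $A\cap R(X,Y)$. By lemma \ref{lem:halo}(1), there is an absolute constant $K\ge2$ with $A\subseteq\widetilde R_K(X,Y)$ and $n\le XY\le Kn$. Take $c$ and $W$ from proposition \ref{prop:key} for $\beta=\eps/2$.

It remains to find a modulus $q$ satisfying (2) and (3) there. For then, with $V=A$, we obtain an $x\in A$ with at most $\eps n/2$ neighbors in $A\sbs S$. As $x$ lies in $o(n)$ bad pairs, $|A\sbs S|\le\eps n/2+o(n)$, even after restoring the deleted elements.

Put $\eta=c/4$. Fix $T\ge1$ such that $A'=A\cap R(TX,TY)$ omits at most $\eta n$ elements of $A$, and put $M=KT^2$. Fix an integer $z\ge8M/\eta$, and let $\mathcal Q$ be the set of $q\equiv1\pmod{W\cdot z!}$ in $(n,(1+\eta)n]$. Then $|\mathcal Q|\gg n$, and the average of $\sum_{p\mid q}1/p$ over $\mathcal Q$ is at most
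$$ \sum_{z<p\le2n}\frac1p\Bigl(\frac1p+\frac1{|\mathcal Q|}\Bigr)\le\frac1z+o(1). $$
So at least half of the $q\in\mathcal Q$ have $\sum_{p\mid q}1/p\le\eta/(2M)$. For each of these, at most $\eta n$ elements $a\in A'$ have $\gcd(\|a\|,q)>1$.

Suppose that distinct $a,b\in A'$ represent the same class modulo $q$. Then $q$ divides $\Delta=a_+b_--a_-b_+$. By \eqref{eq:quot}, $\Delta=g\cdot((a/b)_+-(a/b)_-)$ with $g$ coprime to $q$, so $\{a,b\}$ is bad. Since $0<|\Delta|\le Mn$, a given pair does this for at most $M$ moduli $q>n$. There are $o(n^2)$ bad pairs, so for some $q$ in the half just selected, only $o(n)$ pairs represent the same class. For this $q$, the set $A$ represents at least $(1-2\eta-o(1))n$ classes, and misses at most $(3\eta+o(1))n\le cn$.
\end{proof}

\section{Satisfactory colorings}\label{sec:color}

We now prove theorem \ref{thm:color}. Suppose that it fails for some $C$. Then for infinitely many $n$ there is a set $V$ with $|V|\le Cn$ that has no $n$-satisfactory coloring, while all its proper subsets do. In particular, each element of $V$ has at least $n$ neighbors in $V$. We let $n\to\infty$ through these values and pass to subsequences as needed. Constants in this section may depend on the sequence, but not on $n$.

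\subsection{Splitting a minimal obstruction}

\begin{lemma}\label{lem:split}
Along a subsequence, there are constants $k,K$ and partitions $V=V_1\cup\dots\cup V_k$ such that
\begin{enumerate}
\item $V_i\subseteq r_i\widetilde R_K(X_i,Y_i)$, where $r_i\in\Q$, $X_i,Y_i\ge1$ and $n\le X_iY_i\le Kn$;
\item only $o(n^2)$ edges join different parts.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A\subseteq V$ has more than $n/2$ elements, then $A\times V$ contains at least $n^2/2$ adjacent pairs. By proposition \ref{prop:box}, $\gg_Cn$ elements of $A$ lie in a dilated box of area between $n$ and $O_C(n)$. Repeating this, we cover all but at most $n/2$ elements of $V$ with a bounded number of dilated boxes $r_iR(X_i,Y_i)$, $i\le k$, of areas between $n$ and $O(n)$. Among all such coverings, over all subsequences, choose one with $k$ least.

Every element of $V$ has at least $n/(2k)$ neighbors in one of the boxes. By lemma \ref{lem:halo}(1), it lies in the corresponding dilated $K$-halo, for a suitable constant $K$. This gives a partition satisfying (1).

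Suppose that, along a subsequence, $\gg n^2$ edges join $V_i$ to $V_j$, where $i\ne j$. Write $B_i(T)=r_iR(TX_i,TY_i)$. By lemma \ref{lem:halo}(2), there is a constant $T$ such that $\gg n^2$ edges join $B_i(T)$ to $B_j(T)$. So $\gg n$ elements of $B_i(T)$ have $\gg n$ neighbors in $B_j(T)$. By lemma \ref{lem:halo}(1) and (2), half of these elements lie in $B_j(T')$ for some constant $T'\ge T$. By lemma \ref{lem:overlap}, one dilated box of area $O(n)$ contains both $B_i(1)$ and $B_j(1)$. This contradicts the choice of $k$.
\end{proof}

\subsection{Recoloring inside a standard set}

The next lemma says that $V$ has no element of the kind produced by proposition \ref{prop:key}. Its proof is an alternating path argument, as in matching theory.

\begin{lemma}\label{lem:absorb}
There is a $\beta>0$ such that, for all large $n$ in the subsequence, if $S$ is standard and $x\in V\cap S$, then $x$ has more than $\beta n$ neighbors in $V\sbs S$.
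\end{lemma}

\begin{proof}
By lemmas \ref{lem:split} and \ref{lem:halo}(3), each $v\in V$ satisfies
\begin{equation}\label{eq:near}
\|v/r_i\|\ll n^{11/10}\quad\text{for some }i\le k.
\end{equation}
Dilations and the inversion, applied also to the $r_i$, preserve this. So assume that $S=[n]$.

Take an $n$-satisfactory coloring of $V\sbs\{x\}$. Name the colors $1,\dots,n$ so that each $m\in V\cap[n]$ other than $x$ has color $m$. Let $C_m$ be the set of elements of $V\sbs[n]$ with color $m$. For $m,m'\in[n]$, whether or not they belong to $V$, write $m\to m'$ if $m'$ has no neighbor in $C_m$.

There is no directed cycle through $x$, not even a loop. Otherwise, giving each member of $V$ on the cycle the color named by its predecessor would produce an $n$-satisfactory coloring of $V$. Let $J$ be the set of elements of $[n]$ reachable from $x$, including $x$. Then $x$ has a neighbor in $C_m$ for every $m\in J$, so it suffices to show that $|J|>\beta n$.

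We first show that $J$ contains almost all primes $\ell\in(n/2,n]$. If $\ell\notin J$, choose a neighbor $v\in C_x$ of $\ell$. Then $H(v)\le n^2$, and $\ell\mid v_+$ by lemma \ref{lem:rough}(1). Write $v=r_iu/u'$ with $uu'\ll n^{11/10}$, using \eqref{eq:near}. Either $\ell\mid(r_i)_+$ or $\ell\mid u$. The first case occurs for $O(1)$ primes, since $H(r_i)\ll n^{31/10}$ for every $i$ that arises. In the second case $(u/\ell)u'\ll n^{1/10}$, so there are only $O(n^{1/5})$ possible values of $v/\ell$. Different primes give different values, for $v/\ell=v'/\ell'$ would make $v$ and $v'$ adjacent elements of $C_x$. So $J$ misses only $O(n^{1/5})$ of these primes, and
$$ h:=|J|/n\gg1/\log n. $$

Suppose that $h\le\beta$, and put $y=h^{-8}$, so that $y\le(\log n)^9$. By the fundamental lemma of the sieve \cite[theorem 2.5]{HR}, the number of $y$-rough integers in $(n/2,n]$ is $\gg n/\log y$, uniformly for $2\le y\le(\log n)^9$. If $\beta$ is small, then $\gg n/\log(1/h)$ of them lie outside $J$. Each of these has a neighbor in every $C_m$ with $m\in J$. Lemma \ref{lem:rough}(2), with $B=[n]$, gives
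$$ \frac{hn^2}{\log(1/h)}\ll_Cn^2y^{-1/4}+n^{3/2}\ll h^2n^2. $$
Thus $h\log(1/h)\gg_C1$, which is false if $\beta$ is small enough in terms of $C$.
\end{proof}

\subsection{Saving colors}

\begin{proof}[Proof of theorem \ref{thm:color}]
By the prime number theorem, there is a prime $p>n$ with $p=(1+o(1))n$. Color $V$ with $p-1$ colors using \eqref{eq:modp}.

We may assume that $K\ge C$ in lemma \ref{lem:split}. Take $\beta$ from lemma \ref{lem:absorb}, and then $c$ from proposition \ref{prop:key}. Apply that proposition to $A=V_i/r_i$, the set $V/r_i$, and $q=p$. Hypotheses (1) and (2) hold, while the conclusion fails by lemma \ref{lem:absorb}. So $A$ fails to represent more than $cn$ classes modulo $p$. By lemma \ref{lem:halo}(3), only $O(n^{1/5})$ elements $a\in A$ have $p\mid\|a\|$. Since \eqref{eq:modp} is a homomorphism, at least $cn/2$ colors do not appear on $V_i$.

Choose pairwise disjoint sets $G_1,\dots,G_k$ of $s=\lfloor cn/(2k)\rfloor$ colors each, with no color of $G_i$ appearing on $V_i$. Call two colors \emph{linked} if they appear at the ends of an edge joining different parts. By lemma \ref{lem:split}, there are $o(n^2)$ linked pairs. Hence, as long as at least $s/2$ colors remain in each $G_i$, we can pick pairwise unlinked colors $g_i\in G_i$, $i\le k$.

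Among the vertices with these $k$ colors, no edge joins different parts, and each part uses at most $k-1$ of the colors. Renaming colors separately in each part, we color these vertices properly using only $g_1,\dots,g_{k-1}$. Remove each $g_i$ from $G_i$ and repeat. This eliminates at least $\lfloor s/2\rfloor\gg n$ colors. Since $p-1=n+o(n)$, we end with fewer than $n$ colors, contradicting the choice of $V$.
\end{proof}

\section{Counting bad pairs}\label{sec:sharp}

Throughout this section, $\lambda(z)=e^{-\gamma}/\log\log z$. We use Mertens's formula $\prod_{p\le y}(1-1/p)\sim e^{-\gamma}/\log y$.

\subsection{The cost of leaving a standard set}

For $x\in\Q\sbs[n]$, let $d(x)$ be the number of $m\in[n]$ such that $\{x,m\}$ is bad. The following estimate is a uniform variant of the doubly exponential tail that Erd\H os \cite{Erdos} found for functions such as $u/\phi(u)$.

\begin{lemma}\label{lem:cost}
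For every $\eps\in(0,1)$ there is a $z_0$ such that, whenever $z_0\le z\le n^2$, fewer than $n/z$ numbers $x\in\Q\sbs[n]$ satisfy $d(x)\le(1-\eps)\lambda(z)n$.
\end{lemma}

\begin{proof}
Such an $x$ has at least $n/2$ neighbors in $[n]=R(n,1)$. By lemma \ref{lem:halo}(1) and (2), only $O(n/z^3)$ of them lie outside $R(zn,z)$. Consider one of the others, and write it in lowest terms as $u/v$.

If $v=1$, then $u>n$, and $x$ forms a bad pair with every $m\in[n]$ coprime to $u$. If $v\ge2$, it does so with every $m\in(n/v,n]$ coprime to $u$, and $1-1/v\ge\phi(v)/v$. In both cases, inclusion and exclusion give
$$ d(x)\ge n\,\frac{\phi(uv)}{uv}-\tau(u). $$
Here $\tau(u)\ll n^{1/2}$, as $u\le n^3$. Thus $\phi(uv)/(uv)\le(1-\eps/2)\lambda(z)$ if $z_0$ is large.

Put $y=\log z\log\log z$ and $\sigma(u)=\sum_{p\mid u,\ p>y}1/p$. Since $\prod_{p\le y}(1-1/p)\sim\lambda(z)$, we must have $\sigma(u)+\sigma(v)\ge\eps/3$. On the other hand, for every $Z$,
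$$ \sum_{u\le Z}e^{y\sigma(u)}\le Z\prod_{p>y}\Bigl(1+\frac{e^{y/p}-1}p\Bigr)\le Z\prod_{p>y}\Bigl(1+\frac{2y}{p^2}\Bigr)\ll Z. $$
So the number of possible $(u,v)$ is $O(z^2ne^{-\eps y/3})$. Together with the earlier $O(n/z^3)$, this is less than $n/z$ when $z_0$ is large.
\end{proof}

\subsection{Proof of the asymptotic formulas}

\begin{proof}[Proof of theorem \ref{thm:sharp}]
For the constructions we use example \ref{ex}(1). Let $P$ be the product of the primes up to $y=\frac12\log(n/t)$. Then $P\le4^y\le(n/t)^{0.7}$, so there is a set $F$ of $t$ multiples of $P$ in $(n,2n]$. The set $Z$ of members of $[n]$ coprime to $P$ has size $(1+o(1))\lambda(n/t)n$. Every bad pair in $[n]\cup F$ joins $F$ to $Z$, so $b(n,t)\le t|Z|$.

The clique $([n]\sbs Z)\cup F$ has $t$ elements outside $[n]$. Any other standard set meets $[n]$ in at most $n/2$ points: for $r[n]$ the intersection has at most $n/H(r)$ elements, and for $\{r,\dots,r/n\}$ it is empty or consists of divisors of the integer $r\le n^2$. Since $n/2-|Z|\ge t$, we get $\omega(n,t)\ge n-|Z|$.

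Conversely, let $A$ be extremal for either problem. By the constructions, $|A|\ge(1-o(1))n$ and $A$ has $o(n^2)$ bad pairs. By theorem \ref{thm:stable}, we may assume that $f=|A\sbs[n]|$ is $o(n)$. In both problems $f\ge t$, and so $\lambda(n/f)\ge\lambda(n/t)$. Note also that $f=o(\lambda(n/f)n)$.

Fix a small $\eps>0$, and apply lemma \ref{lem:cost} with $z=n/(\eps f)$. As $\lambda(z)\sim\lambda(n/f)$, more than $(1-\eps)f$ elements $x\in A\sbs[n]$ satisfy
$$ d(x)\ge(1-2\eps)\lambda(n/f)n. $$
If $A$ is a clique, any one such $x$ gives
$$ |A|\le n+f-d(x)\le n-(1-3\eps)\lambda(n/t)n. $$
If instead $|A|=n+t$, then $A$ omits only $f-t$ elements of $[n]$. Each such $x$ therefore forms at least $d(x)-f$ bad pairs with $A\cap[n]$, and
$$ b(n,t)\ge(1-\eps)(1-3\eps)\,t\lambda(n/t)n. $$
Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Open questions}\label{sec:open}

The principal question about satisfactory colorings remains open.

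\begin{question}
Are there infinitely many $n$ for which $\mathbb Z^+$ has no $n$-satisfactory coloring? Is this so for almost all $n$?
\end{question}

We expect both answers to be positive, but we know of no proof even for colorings given by homomorphisms, the case asked about in \cite{CCP}. By theorem \ref{thm:color}, a proof cannot rest on configurations of $O(n)$ integers.

\begin{question}
Is there a $c>0$ such that, for all large $n$, every set of at most $n^{1+c}$ integers has an $n$-satisfactory coloring?
\end{question}

Our argument gives no such rate. The classes used in proposition \ref{prop:key} become very rare as $C$ grows.

\begin{question}
Suppose that $n$ is large and $H(a/b)\le n$ for all $a\in A$ and $b\in B$. Must $|A||B|\le n^2$?
\end{question}

Theorem \ref{thm:inverse} applies to two sets, but section \ref{sec:residues} does not, because neither set need be close to injective modulo a number near $n$.

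\end{document}
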